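\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{ques*}{Question}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\frakd}{\mathfrak{d}}
\newcommand{\frakl}{\mathfrak{l}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\frakso}{\mathfrak{so}}
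\newcommand{\sfm}{\mathsf{m}}
\newcommand{\sfV}{\mathsf{V}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\ip}[2]{\bigl(#1\bigm|#2\bigr)}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Arithmeticity and cross-ratios]{Arithmeticity, cross-ratios, and totally geodesic submanifolds of hyperbolic manifolds with Fuchsian ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miller proved that an infinite-volume convex cocompact hyperbolic manifold with Fuchsian ends covers an arithmetic manifold if infinitely many maximal properly immersed totally geodesic submanifolds of dimension at least two meet its core.
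We give a simpler proof, uniform in dimension and codimension.
Its measure rigidity and superrigidity steps both come from one elementary Hilbert space argument on an ideal quadrilateral.
\end{abstract}

\maketitle

\section{Introduction}

A finite-volume hyperbolic manifold with infinitely many maximal properly immersed totally geodesic submanifolds of dimension at least two is arithmetic.
This was proved by Bader, Fisher, Miller, and Stover \cite{BFMS} and, for closed $3$-manifolds, independently by Margulis and Mohammadi \cite{MM}.
In infinite volume, closures of geodesic planes are understood for convex cocompact manifolds with \emph{Fuchsian ends}, those whose convex core is a compact manifold of full dimension with totally geodesic boundary \cite{MMO,LO}.
For this class, Oh \cite[Rem~7.5(3)]{Oh} raised the corresponding question.

\begin{ques*}[Oh]
Must a convex cocompact hyperbolic $3$-manifold with Fuchsian ends cover an arithmetic manifold if infinitely many properly immersed geodesic planes meet its core?
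\end{ques*}

Miller \cite[Thm~1.1]{Miller} recently showed that it must, in every dimension and codimension.
We give a simpler proof of his theorem.
A properly immersed totally geodesic submanifold of positive codimension is \emph{maximal} if it lies in no larger one of positive codimension.

\begin{thm}[Miller]\label{thm:main}
Let $Y$ be an infinite-volume convex cocompact hyperbolic $n$-manifold with Fuchsian ends, where $n\ge3$.
If infinitely many maximal properly immersed totally geodesic submanifolds of dimension at least two meet the convex core, then $Y$ covers an arithmetic hyperbolic manifold.
\end{thm}

We keep the three steps of \cite{BFMS,Miller}: identify a limit of the measures carried by the submanifolds, lift it to a projective bundle at each place of a number field, and prove that the resulting equivariant maps are rigid.
The simplification is in the first and third steps, for which we now state our results.

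Write $Y=\Gamma\backslash\bbH^n$ and let $D\subset\bbH^n$ be the preimage of the core.
We call the components of $\partial D$ \emph{walls}.
A \emph{subspace} is a totally geodesic subspace of $\bbH^n$, and a \emph{plane} is a subspace of dimension two.
A subspace $F$ of dimension at least two is \emph{closed} if it meets $D$ and its $\Gamma$-translates form a locally finite family; these are the lifts of the properly immersed submanifolds that meet the core.
Let $\calC$ be the space of planes, $\lambda$ its isometry-invariant measure, $\calC_F$ the set of planes contained in $F$, and $\calU$ the open set of planes that cross a wall.
A \emph{current} is a $\Gamma$-invariant Radon measure on $\calC$ carried by the planes that meet $D$.
Whatever the dimensions of the given submanifolds, we only use the planes they contain.

\begin{thm}\label{thm:measure}
If a current $\eta$ satisfies $\eta(\calC_F)=0$ for every closed subspace $F\ne\bbH^n$, then $\eta$ is a multiple of $\lambda|_{\calU}$.
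\end{thm}

\begin{thm}\label{thm:super}
Let $E$ be a finite-dimensional vector space over a local field $k$ of characteristic zero, let $\rho:\Gamma\to H=\PGL(E)$ be a homomorphism, and let $\psi:\calU\to\Prob(\bbP(E))$ be $\lambda$-measurable and $\rho$-equivariant.
\begin{enumerate}
\item If $k$ is non-archimedean, then $\psi$ is essentially constant.
\item Suppose that $k$ is archimedean. For a wall $Z$, let $\frakd_Z$ be the Lie algebra of the real Zariski closure of $\{(\gamma,\rho(\gamma))\mid\gamma Z=Z\}$ in $\Or(n,1)\times H$.
If $(0,\theta)\in\sum_Z\frakd_Z$, then $\exp\theta$ fixes $\psi(C)$ for almost every $C$.
\end{enumerate}
\end{thm}

In \cite{Miller}, the first step splits according to dimension.
It uses the orbit closure theorem of Lee and Oh, Ratner's measure classification, and, for surfaces, the entropy and dimension theory of Ledrappier and Young.
The third step transfers algebraic representations of ergodic actions between the Bowen--Margulis--Sullivan and Burger--Roblin measure classes, using their ergodic theory, a projection theorem, and a compatibility condition on the target.
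None of these tools is needed here.
From unipotent dynamics we quote only the Ratner--Shah theorem for closed manifolds, to handle planes contained in $D$.
We do not reprove the general measure classification or the general superrigidity theorem of \cite[Thms~1.4,~1.5]{Miller}, which Theorem~\ref{thm:main} does not require.

Several ideas are taken from \cite{Miller}.
These are the passage to frames over the compact boundary, the comparison of two walls, the obstruction to invariant fields of directions and its two applications (Sections~\ref{sec:limit} and~\ref{sec:clusters}), and the treatment of the number field and of torsion in Section~\ref{sec:proof}.
The new ingredient is Proposition~\ref{prop:switch}, together with its two applications.
It combines a quadratic substitute for Miller's use of strict concavity of entropy with the classical time shift around an ideal quadrilateral \cite{Otal,Babillot}.
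Comparing one past along two futures is a theme of the drift arguments of \cite{BQ,EL}, and symmetries of conditional measures and their magnifications are studied in \cite{KS,Hochman}.
In Section~\ref{sec:super}, the choice of directions follows \cite{BFMS}, and the passage from measurable to rational maps is Margulis' method, as in \cite[Ch~5]{Zimmer}.

\bigskip\noindent\textbf{Outline of the proofs.}
A plane $C$ crossing a wall meets it in a geodesic, which is recurrent because the boundary of the core is compact.
At the backward endpoint of this geodesic, consider the pencil of planes tangent to $C$.
Flowing forward magnifies whatever structure the pencil carries, be it a conditional measure of $\eta$ or the restriction of $\psi$.

Almost every such plane crosses a second wall, in a second geodesic.
Seen from far along either geodesic, the two backward endpoints merge, and so do the two pencils.
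We thus obtain two asymptotic identifications of the pencils, and they differ by a dilation whose ratio is a cross-ratio of the four endpoints.
Each identification can only decrease a certain Hilbert norm.
Going once around the quadrilateral forces equality, and the structure on the pencil is therefore invariant under a nontrivial dilation.
This is Section~\ref{sec:switch}.

A measure that is invariant up to scale under a dilation about almost every point is Lebesgue measure on an affine subspace.
In Section~\ref{sec:measure} this shows that $\eta$ is an integral of the natural measures on sets $\calC_F$, and recurrence excludes proper subspaces $F$.
In Section~\ref{sec:super}, dilation invariance shows that $\psi$ is given on each pencil by a continuous homomorphism from $\bbR^{n-2}$.
Such a homomorphism is trivial over a non-archimedean field and turns out to be polynomial over an archimedean one.

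\section{Background}

We view $\bbH^n$ as a sheet of the hyperboloid in $V=\bbR^{n,1}$, so that $\Gamma<\Or(n,1)$.
Orientability plays no role.
For a subspace $F$, let $V_F$ be its linear span, let $\Gamma_F$ be its stabilizer in $\Gamma$, and let $G_F=\SO_0(V_F)$, acting trivially on $V_F^\perp$.
Write $Q_F(u)$ for the squared length of the projection of $u\in V$ to $V_F^\perp$.
This is a positive semidefinite form with kernel $V_F$.

\subsection{Walls and closed subspaces}

The complement of $D$ is a disjoint union of open half-spaces, one \emph{beyond} each wall.
There is $\epsilon_0>0$ such that distinct walls are more than $2\epsilon_0$ apart.
The walls form finitely many $\Gamma$-orbits, and $\Gamma_Z$ acts cocompactly on the wall $Z$ and fixes its outward unit normal $n_Z$.
Since $D$ has interior, the Zariski closure of $\Gamma$ contains $\SO(n,1)$.
A subspace \emph{crosses} $Z$ if it has points on both sides of $Z$, and a subspace meeting $D$ either lies in $D$ or crosses a wall.
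Let $U_Z$ be the set of planes crossing $Z$, so that $\calU=\bigcup_ZU_Z$.

A Radon measure $\eta$ on $\calC$ defines a Radon measure $\area_\eta=\int\area_C\,d\eta(C)$ on $\bbH^n$, which depends continuously on $\eta$ for weak-$*$ convergence.
If $\eta$ is $\Gamma$-invariant, then $\area_\eta$ descends to $Y$ and gives the core finite mass.
Let $\lambda_F$ be the $G_F$-invariant measure on $\calC_F$, normalized by $\area_{\lambda_F}=\vol_F$, and take $\lambda=\lambda_{\bbH^n}$.
Note that $\lambda_F(\calC_{F'})=0$ unless $F\subseteq F'$.

\begin{lemma}\label{lem:collar}
Let $D^+$ be the open $\epsilon_0$-neighborhood of $D$.
Consider subspaces $F$ of dimension at least two that meet $D$, and put $\sfV(F)=\vol(\Gamma_F\backslash(F\cap D))>0$.
\begin{enumerate}
\item Every limit of such subspaces meets $D^+$.
\item We have $\vol(\Gamma_F\backslash(F\cap D^+))\le2\sfV(F)$.
\item The subspace $F$ is closed if and only if $\sfV(F)<\infty$.
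\end{enumerate}
\end{lemma}

\begin{proof}
Such an $F$ lies in $D$ or contains a geodesic of a wall, so it has an ideal point in the limit set.
This property passes to limits and forces a subspace to meet $D^+$, which proves (i).

A point of $F\cap(D^+\ssm D)$ lies in the outer $\epsilon_0$-collar of a wall $Z$ crossed by $F$.
Reflection of $F$ in $F\cap Z$ negates $\langle\cdot,n_Z\rangle$, so it moves this point into the inner collar.
The inner collars are disjoint subsets of $D$, which proves (ii).

If $F$ is closed, then $\Gamma_F\backslash(F\cap D)$ is compact.
Conversely, if $\sfV(F)<\infty$, then $\sum_{\gamma\in\Gamma/\Gamma_F}\vol_{\gamma F}$ is locally finite on $D^+$ by (ii).
Distinct translates of $F$ therefore cannot converge to a subspace meeting $D^+$, and by (i) they cannot converge at all.
\end{proof}

\begin{thm}[Ratner \cite{Ratner}, Shah \cite{Shah}]
In a compact hyperbolic manifold without boundary, the closure of the image of a totally geodesic immersion of $\bbH^2$ is a compact immersed totally geodesic submanifold.
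\end{thm}

\begin{cor}\label{cor:inside}
Every plane contained in $D$ lies in one of countably many closed subspaces $F\subset D$.
\end{cor}

\begin{proof}
Apply the theorem to the double of the core.
The closure stays in the core, so it is a compact submanifold of $Y$, and by Baire's theorem one of its lifts $F$ contains the plane.
Each such $F$ is determined by the finitely generated group $\Gamma_F$.
\end{proof}

\subsection{Combining the symmetries of different walls}

A vector field $\theta$ \emph{annihilates} a measure $\nu$ on an open set if $\int\theta f\,d\nu=0$ for all smooth $f$ compactly supported there.
Equivalently, its local flow preserves $\nu$.
The following extends the argument of \cite[\S4.3]{Miller}.

\begin{lemma}\label{lem:glue}
Let $F$ be a subspace of dimension at least three that crosses at least two walls, let $H$ be a Lie group acting smoothly on a compact manifold $X$, and let $\nu$ be a Radon measure on $(\calU\cap\calC_F)\times X$.
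Suppose that, for each wall $Z$ crossed by $F$, the part of $\nu$ over $U_Z$ is invariant under a connected Lie subgroup $L_Z<G_F\times H$ that projects onto $G_{F\cap Z}$.
Then each $\Lie(L_Z)$ annihilates $\nu$ everywhere.
If $X$ is a point, then $\nu$ is a multiple of $\lambda_F|_{\calU}$.
\end{lemma}

\begin{proof}
For $C\in\calU\cap\calC_F$, let $\fraks_C\subseteq\Lie(G_F\times H)$ be the subalgebra of elements that annihilate $\nu$ over some neighborhood of $C$.
We claim that it projects onto $\frakso(V_F)$.
If $C$ crosses two walls $Z,Z'$, this holds because $\frakso(V_{F\cap Z})$ and $\frakso(V_{F\cap Z'})$ are distinct maximal subalgebras.
In general, let $C$ cross $Z$, and let $Z'$ be another wall crossed by $F$.
Since $C$ has points at every signed distance from $Z$, its $G_{F\cap Z}$-translates cover $F$.
Some $l\in L_Z$ therefore moves $C$ to a plane that has a point beyond $Z'$, and hence crosses both walls.
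As $\fraks_{lC}=\Ad(l)\fraks_C$, the claim follows.

For small $\theta\in\fraks_C$, the planes $\exp(\theta)C$ now fill a neighborhood of $C$, and $\fraks_{\exp(\theta)C}=\Ad(\exp\theta)\fraks_C=\fraks_C$.
Thus $\fraks_C$ is locally constant.
Each nonempty $U_Z\cap\calC_F$ is connected, and any two of these sets meet because any two points of $F$ lie on a plane in $F$.
Hence $\calU\cap\calC_F$ is connected and $\fraks_C$ is independent of $C$.
Both assertions follow.
\end{proof}

\subsection{Frames along the walls}\label{sec:frames}

Put $d=n-2$ and let $\bbB$ be the open unit ball of $\bbR^d$.
For a wall $Z$, let $\calB_Z$ be the manifold of \emph{frames} $x=(\omega,\xi)$, where $\omega=(\omega_1,\dots,\omega_d)$ is an orthonormal basis of $V_C^\perp$ for a plane $C=C(x)\in U_Z$, and $\xi$ is a future-pointing null vector in $V_C\cap V_Z$.
Let $\xi^*=\xi^*(x)$ be the null vector in $V_C\cap V_Z$ with $\langle\xi,\xi^*\rangle=-1$.
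These vectors represent the backward and forward endpoints of the geodesic $C\cap Z$, and they mark the point $(\xi+\xi^*)/\sqrt2$ on it.
On $\calB=\bigsqcup_Z\calB_Z$ define the \emph{flow}, the \emph{translations} by $v\in\bbR^d$, and the \emph{flip} by
$$\phi_tx=(\omega,e^{-t}\xi),\qquad x\cdot v=\bigl((\omega_j+v_j\xi)_j,\xi\bigr),\qquad x^*=(\omega,\xi^*).$$
The planes $C(x\cdot v)$ form the pencil tangent to $C$ at $\xi$, and $(\phi_tx)\cdot v=\phi_t(x\cdot e^{-t}v)$.

These operations commute with $\Gamma$ and with $\Isom(Z)$, which we extend by fixing $n_Z$.
They preserve the \emph{angle} $\alpha(x)=(\langle\omega_j,n_Z\rangle)_j\in\bbB$.
The vectors $\xi,\xi^*$ and the projections of the $\omega_j$ form a basis of $V_Z$ whose Gram matrix depends only on $\alpha$.
Hence $\Isom(Z)$ acts simply transitively on each level set of $\alpha$ in $\calB_Z$.
We call the two components of a level set \emph{sheets}.
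When a sheet is identified with $G_Z$, the flow is right multiplication by a one-parameter diagonal group $A$.
The translations and their conjugates by the flip are the right multiplications by the two associated horospherical groups $N$ and $\overline N$, which generate $G_Z$.

A current $\eta$ \emph{lifts} to a Radon measure $\beta$ on $\calB$: choose $C\in U_Z$ according to $\eta$, choose $\omega$ uniformly, and give each of the two null rays the flow parameter $dt$.
This measure is invariant under $\Gamma$, the flow, and the flip.
The sets $\{|\alpha|\le c\}$, for $c<1$, are compact in $\Gamma\backslash\calB$ and invariant under the flow and translations.
In particular, for compact $\Omega\subset\calB$, the images of $(\phi_t)_*(\beta|_\Omega)$ in $\Gamma\backslash\calB$ are all bounded by a single finite measure, a multiple of $\beta$ on one of these sets.
We refer to this as \emph{stationarity}.

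\subsection{Algebraic actions}

Let $k$, $E$, and $H$ be as in Theorem~\ref{thm:super}, and put $\calM=\Prob(\bbP(E))$.
For a standard $\sigma$-finite measure space $X$, let $L^0(X,\calM)$ be the Polish space of measurable maps with local convergence in measure.
We use four standard facts.

\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A:furst} A measure in $\calM$ with noncompact stabilizer is carried by a union of two proper projective subspaces. This is Furstenberg's lemma \cite[Lem~3.2.1]{Zimmer}.
\item\label{A:alg} For archimedean $k$, stabilizers of points of $\calM$ are real algebraic \cite[Thm~3.2.4]{Zimmer}. So are stabilizers in $L^0(X,\calM)$, being intersections of these.
\item\label{A:tame} Countably many $H$-invariant open sets separate the orbits in $L^0(X,\calM)$, and each orbit is homeomorphic to the corresponding coset space. Indeed, regarding $X$ as a Borel subset of $k$ gives a continuous equivariant injection into $\Prob(k\times\bbP(E))$, where invariant open sets separate orbits \cite[Cor~1.8]{BDL}. The second assertion follows by \cite[Thm~2.1.14]{Zimmer}.
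\item\label{A:rat} A measurable map from $\bbR^p\times\bbR^q$ to a real quasi-projective variety is essentially rational if it is so in each variable for almost every value of the other \cite[Thm~3.4.4]{Zimmer}.
\end{enumerate}

We also use Moore's theorem \cite[Thm~2.2.6]{Zimmer}: every nontrivial element of $A$ acts ergodically on $(\Gamma\cap G_Z)\backslash G_Z$.

\section{Construction of the limiting current}\label{sec:limit}

We begin with two restrictions on an arbitrary current.
The second is a form of the obstruction in \cite[\S4.2, \S5.1]{Miller}.

\begin{lemma}\label{lem:two}
The planes that cross exactly one wall form a null set for every current.
\end{lemma}

\begin{proof}
If $C$ crosses only $Z$, then $C\cap D$ is a half-plane, with area element $\cosh u\,du\,dt$ in Fermi coordinates along $C\cap Z$.
Let $b$ be the $\beta$-measure of the corresponding frames in $\Gamma\backslash\calB$.
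Then $\area_\eta$ gives the core mass at least $\frac b2\int_0^\infty\cosh u\,du$, so $b=0$.
\end{proof}

Let $\calQ\to\calC$ be the bundle whose compact fiber over $C$ consists of the nonzero positive semidefinite forms on $V_C$, up to scale.

\begin{lemma}\label{lem:nofield}
No nonzero current is the projection of a $\Gamma$-invariant measure on $\calQ$.
\end{lemma}

\begin{proof}
Suppose that such a measure exists.
Consider $(C,[Q])\in\calQ$ together with a pointed geodesic of $C$, given by null vectors $\xi,\xi^*$ as above, and let $u\in V_C$ be a unit normal to the geodesic.
The point $[Q(\xi):Q(u):Q(\xi^*)]$ of the $2$-simplex is unchanged by $\Gamma$, and the geodesic flow multiplies its coordinates by $e^{-2t},1,e^{2t}$.
For any flow-invariant measure that is finite modulo $\Gamma$, Poincar\'e recurrence makes this point a vertex almost surely.
Then $\ker Q$ is spanned by two of $\xi,u,\xi^*$.
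Thus $\ker Q$ contains a null line, and all its null lines are endpoints of the geodesic.

For planes contained in $D$, apply this to their Liouville measures.
It shows that almost every geodesic of $C$ has an endpoint in a fixed set of at most two points, which is absurd.
For planes in $\calU$, apply it to the lift to $\calB$, restricted to the sets $\{|\alpha|\le c\}$.
It shows that the walls crossed by $C$ share an ideal point, which contradicts Lemma~\ref{lem:two}.
\end{proof}

Now let $F_i$ be lifts of distinct maximal submanifolds as in Theorem~\ref{thm:main}.
Let $\eta_i$ be the restriction to the planes meeting $D$ of
\begin{equation}\label{eq:etai}
\frac1{\sfV(F_i)}\sum_{\gamma\in\Gamma/\Gamma_{F_i}}\lambda_{\gamma F_i}.
\end{equation}

\begin{prop}\label{prop:limit}
A subsequence of $\eta_i$ converges weak-$*$.
The restriction $\eta_\infty$ of its limit to the planes meeting $D$ is a nonzero current, and $\eta_\infty(\calC_F)=0$ for every closed $F\ne\bbH^n$.
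\end{prop}

\begin{proof}
By Lemma~\ref{lem:collar}, $\area_{\eta_i}$ gives mass $1$ to the core and at most $2$ to $\Gamma\backslash D^+$.
Each limit of planes meeting $D$ meets $D^+$, so all nearby planes meet a fixed compact subset of $D^+$ in area bounded below.
The $\eta_i$ are therefore locally uniformly bounded, and a subsequence converges.
The core is compact, so the limiting area measure gives it mass at least $1$, and $\eta_\infty\ne0$.

Let $F\ne\bbH^n$ be closed.
By maximality, $F$ contains a translate of $F_i$ for at most one $i$, so $\eta_i(\calC_F)=0$ for large $i$.
Lift $\eta_i$ to $\calQ$ by the $\Gamma_F$-equivariant section $C\mapsto[Q_F|_{V_C}]$.
Take a weak-$*$ limit, restrict it to the planes of $\calC_F$ that meet $D$, and sum its translates over $\Gamma/\Gamma_F$.
The sum is locally finite because $F$ is closed.
It is a $\Gamma$-invariant measure on $\calQ$ lying over the current $\sum_\gamma\eta_\infty|_{\calC_{\gamma F}}$, which vanishes by Lemma~\ref{lem:nofield}.
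\end{proof}

\section{Switching between two walls}\label{sec:switch}

Give $\calB$ a $\Gamma$-invariant Riemannian metric that is $\Isom(Z)$-invariant on each $\calB_Z$.
The flow expands only the translation directions, in the following sense.

\begin{lemma}\label{lem:expand}
Let $x=(\omega,\xi)$ and $x'=(\omega',\xi')$ lie in a fixed compact subset of $\calB_Z$, at distance $O(e^{-t})$ as $t\to\infty$.
Then $\phi_tx'$ is at distance $O(e^{-t})$ from $(\phi_tx)\cdot v$, where $v$ is the bounded vector with $v_j=-e^t\langle\omega'_j-\omega_j,\xi^*\rangle$.
\end{lemma}

\begin{proof}
Let $a\in G_Z$ multiply $\xi$ by $e^t$ and $\xi^*$ by $e^{-t}$, and fix their orthogonal complement.
Then $a\phi_tx=x$, and $au=-e^t\langle u,\xi^*\rangle\xi+O(|u|)$ for $u\in V$, where $|u|$ is a Euclidean norm.
Hence
$$a\phi_tx'=\bigl(\omega+a(\omega'-\omega),\ \xi+e^{-t}a(\xi'-\xi)\bigr)=x\cdot v+O(e^{-t}).\qedhere$$
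\end{proof}

Suppose that the plane $C$ of $x=(\omega,\xi)\in\calB_Z$ crosses another wall $Z'$.
There are exactly two frames $(\omega,\zeta)\in\calB_{Z'}$ with
$$\langle\xi,\zeta^*\rangle=-1,$$
one for each orientation of $C\cap Z'$.
They define two \emph{switches} $\iota:(\omega,\xi)\mapsto(\omega,\zeta)$ from $Z$ to $Z'$.
We call the switch \emph{direct} if $\xi,\zeta,\zeta^*,\xi^*$ occur in this cyclic order on $\partial C$.
A switch is a diffeomorphism between open subsets of $\calB_Z$ and $\calB_{Z'}$.
It commutes with the flow and does not change $\omega$, so it preserves the lift of every current.
Applying Lemma~\ref{lem:expand} to $\iota x$ and $\iota(x\cdot e^{-t}v)$ gives
\begin{equation}\label{eq:commute}
\dist\bigl(\iota((\phi_tx)\cdot v),\ (\phi_t\iota x)\cdot v\bigr)=O(e^{-t}),
\end{equation}
uniformly for bounded $v$ and for $x$ in a compact subset of the domain of $\iota$.

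Let $\iota'$ be the switch of the same type from $Z'$ to $Z$.
It is not the inverse of $\iota$.
Rather, $\iota'\iota x=(\omega,-\langle\zeta,\xi^*\rangle\xi)$, that is,
\begin{equation}\label{eq:cross}
\iota'\iota x=\phi_{s(x)}x,\qquad e^{-s(x)}=\frac{\langle\xi,\zeta^*\rangle\langle\zeta,\xi^*\rangle}{\langle\xi,\xi^*\rangle\langle\zeta,\zeta^*\rangle}.
\end{equation}
For a direct switch, place $\xi,\zeta,\zeta^*,\xi^*$ at $0<a<b<\infty$ in the upper half-plane model of $C$.
The cross-ratio is then $b^2/(b-a)^2>1$, so $s(x)<0$.

\begin{prop}\label{prop:switch}
Let $\beta$ be the lift of a current, and let $\Phi$ be a bounded, measurable, $\Gamma$-invariant map from $\calB$ to a separable real Hilbert space.
Suppose that for every switch $\iota$ and every continuous $\chi\ge0$ with compact support in its domain,
\begin{equation}\label{eq:orth}
\lim_{t\to\infty}\int\chi(x)\ip{\Phi(\phi_tx)-\Phi(\phi_t\iota x)}{\Phi(\phi_t\iota x)}\,d\beta(x)=0.
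\end{equation}
Then the following hold.
\begin{enumerate}
\item For almost every $x$ there is $s\ne0$ such that $\Phi(\phi_{t+s}x)=\Phi(\phi_tx)$ for almost every $t\in\bbR$.
\item If $\Phi$ is flow-invariant, then $\Phi\circ\iota=\Phi$ almost everywhere on the domain of each switch.
\end{enumerate}
\end{prop}

\begin{proof}
Put $p=\Phi(\phi_tx)$, $q=\Phi(\phi_t\iota x)$, and $r=\Phi(\phi_t\iota'\iota x)=\Phi(\phi_{t+s(x)}x)$.
Since $\|p\|^2-\|q\|^2=\|p-q\|^2+2(p-q\,|\,q)$, the hypothesis for $(\iota,\chi)$ and for $(\iota',\chi\circ\iota^{-1})$ gives
$$\int\chi\bigl(\|p-q\|^2+\|q-r\|^2\bigr)\,d\beta=\int\chi\bigl(\|p\|^2-\|r\|^2\bigr)\,d\beta+o(1).$$
As $r$ is a bounded time shift of $p$, the average of $\|p\|^2-\|r\|^2$ over $t\in[0,T]$ is $O(1/T)$.
The average of the left side therefore tends to zero.
This proves (ii), and it shows that
\begin{equation}\label{eq:cesaro}
\frac1T\int_0^T\!\!\int\chi(x)\,\|\Phi(\phi_tx)-\Phi(\phi_{t+s(x)}x)\|^2\,d\beta(x)\,dt\longrightarrow0.
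\end{equation}

For (i), take $\iota$ direct and choose a compact interval $J\subset(-\infty,0)$ containing $s(\supp\chi)$.
Define a bounded $\Gamma$-invariant function by
$$\Pi(x)=\min_{s\in J}\int_{\bbR}e^{-|u|}\,\|\Phi(\phi_ux)-\Phi(\phi_{u+s}x)\|^2\,du.$$
The minimum exists because the integral is continuous in $s$.
By \eqref{eq:cesaro}, the Birkhoff average of $\Pi$ vanishes almost everywhere on $\{\chi>0\}$.
On a finite invariant measure space, a nonnegative function vanishes almost everywhere on the set where its Birkhoff average does.
Thus $\Pi=0$ almost everywhere on $\{\chi>0\}$.
By Lemma~\ref{lem:two}, countably many such sets cover almost all of $\calB$.
\end{proof}

\section{Absolute continuity}\label{sec:measure}

Throughout this section, $\eta$ is a current and $\beta$ is its lift.

\subsection{Conditional measures on pencils}

Translations act freely and properly on $\calB$, so we may disintegrate $\beta$ along their orbits.
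For $x$ in a conull union of orbits, this gives a nonzero Radon measure $\sigma_x$ on $\bbR^d\cong x\cdot\bbR^d$, defined up to a scalar.
The measure $\sigma_{x\cdot v}$ is the translate of $\sigma_x$ by $-v$, and $0\in\supp\sigma_x$ almost surely.
We may arrange that $\sigma_{\gamma x}=\sigma_x$ and that $\sigma_{\phi_tx}$ is the image of $\sigma_x$ under $v\mapsto e^tv$, by disintegrating on the cross-section $|\xi|=1$ and using uniqueness.

\begin{prop}\label{prop:lebesgue}
For almost every $x=(\omega,\xi)$, the measure $\sigma_x$ is Lebesgue measure on a linear subspace $W(\omega)\subseteq\bbR^d$, possibly zero, that depends only on $\omega$.
\end{prop}

\begin{proof}
Let $\sfm:\bbB\to\ell^2$ be a bounded map whose coordinates are nonzero multiples of all the monomials, so that a probability measure on $\bbB$ is determined by the integral of $\sfm$.
Put
$$f(z)=\frac1{\sigma_z(\bbB)}\int_{\bbB}\sfm\,d\sigma_z,$$
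with $f(z)=0$ if the denominator vanishes.
For bounded $\Theta:\calB\to\ell^2$, let $\widetilde\Theta(x)\in L^2(\bbB,\ell^2)$ be the function $y\mapsto\Theta(x\cdot(-y))$.
We will apply Proposition~\ref{prop:switch} to $\Phi=\widetilde f$.

If $\Theta$ has compact support, then
\begin{equation}\label{eq:projection}
\int\ip{\Phi(x)-\sfm}{\widetilde\Theta(x)}\,d\beta(x)=0.
\end{equation}
Indeed, identify an orbit with $\bbR^d$, let $\sigma$ be its conditional measure, and substitute $z=x-y$.
The contribution of the orbit becomes $\int\ip{\int_{z+\bbB}(f(z)-\sfm(x-z))\,d\sigma(x)}{\Theta(z)}\,dz$, and the inner integral is zero by the definition of $f$.

Fix $\iota$ and $\chi$, and now let $\Theta$ be the lift of a compactly supported continuous map on $\Gamma\backslash\calB$.
Apply \eqref{eq:projection} to $z\mapsto\chi(\phi_{-t}z)\Theta(\iota z)$ and replace $x$ by $\phi_tx$.
The second argument of the inner product becomes
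$$y\longmapsto\chi(x\cdot(-e^{-t}y))\,\Theta\bigl(\iota((\phi_tx)\cdot(-y))\bigr).$$
For large $t$ this vanishes unless $x$ lies in a fixed compact set, and by \eqref{eq:commute} it differs from $\chi(x)\widetilde\Theta(\phi_t\iota x)$ by a uniform $o(1)$.
Hence
$$\int\chi(x)\ip{\Phi(\phi_tx)-\sfm}{\widetilde\Theta(\phi_t\iota x)}\,d\beta(x)\longrightarrow0.$$
Applying \eqref{eq:projection} to $z\mapsto\chi(\iota^{-1}\phi_{-t}z)\Theta(z)$ and replacing $x$ by $\phi_t\iota x$ gives the same limit with $\Phi(\phi_t\iota x)$ in place of $\Phi(\phi_tx)$.
Subtracting, we obtain \eqref{eq:orth} with $\widetilde\Theta$ in place of the last $\Phi$.
On a compact set $\{|\alpha|\le c\}$ in $\Gamma\backslash\calB$, approximate $f$ by continuous $\Theta$ in $L^1$ of the image of $d\beta\,dy$ under $(x,y)\mapsto x\cdot(-y)$.
By stationarity the resulting error is small uniformly in $t$, and \eqref{eq:orth} follows.

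When $0\in\supp\sigma_x$, the vector $\Phi(x)$ determines the restriction of $\sigma_x$ to $\frac12\bbB$ up to a scalar.
Letting $t\to-\infty$ in Proposition~\ref{prop:switch}(i), we see that almost every $\sigma_x$ is preserved up to a scalar by a nontrivial dilation about $0$.
Since this applies to $x\cdot v$ for $\sigma_x$-almost every $v$, it is also preserved up to a scalar by a nontrivial dilation about each such $v$.
The commutator of these two dilations preserves $\sigma_x$ exactly, and it is the translation by a nonzero multiple of $v$.
The group $W$ of translations preserving $\sigma_x$ is closed and invariant under a contraction, so it is a linear subspace.
We have just shown that $W$ contains $\sigma_x$-almost every $v$.
Thus $\sigma_x$ is Lebesgue measure on $W$.

It follows that $\Phi$ is flow-invariant, so $W$ is unchanged by switches by Proposition~\ref{prop:switch}(ii).
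By Lemma~\ref{lem:two}, the flow and the switches almost surely connect all frames with the same $\omega$.
\end{proof}

\subsection{Decomposition into subspaces}

Let $\calB^0$ be a conull set, invariant under $\Gamma$ and the flow, on which Proposition~\ref{prop:lebesgue} holds.
For $x\in\calB^0$, consider the linear map
$$\Xi_\omega:W(\omega)^\perp\longrightarrow V,\qquad u\longmapsto\sum_ju_j\omega_j,$$
and let $F(x)\supseteq C(x)$ be the subspace whose span is the orthogonal complement of its image.
If $x$ and $x\cdot v$ both lie in $\calB^0$, then $W(\omega)-v$ is a linear subspace, so $v\in W(\omega)$.
The two frames therefore have the same $W$ and the same $\Xi$.
In particular,
\begin{equation}\label{eq:Fconstant}
F(x\cdot v)=F(x)\qquad\text{whenever }x,\ x\cdot v\in\calB^0.
\end{equation}
Since $\beta$ is invariant under changes of the basis $\omega$, the subspace $F(x)$ agrees almost everywhere with a $\Gamma$-equivariant function $F(C)$ of the plane.

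\begin{prop}\label{prop:decompose}
There is a $\Gamma$-invariant Radon measure $\kappa$ on the space of subspaces of dimension at least two that cross two walls such that
\begin{equation}\label{eq:kappa}
\eta|_{\calU}=\int\lambda_F|_{\calU}\,d\kappa(F),
\end{equation}
and $F(C)=F$ for $\kappa$-almost every $F$ and $\lambda_F$-almost every $C\in\calU$.
\end{prop}

\begin{proof}
Adjoin the uniform basis $\omega$ to $\eta|_{\calU}$ and disintegrate over the value of $\Xi_\omega$, which determines $W$ and $F$.
Almost every conditional measure is Radon, and its $F$ crosses two walls.
Since $\Xi$ is essentially constant on translation orbits, the lift of this conditional measure to $\calB$ still has conditionals $\sigma_x$.
The lift is therefore invariant under translations by $W$, as well as under the flip.

Suppose that $W\ne0$.
The frames in $\calB_Z$ with $\sum u_j\omega_j=\Xi(u)$ for all $u\in W^\perp$ are the frames of the hyperbolic space $F$ along its hyperplane $F\cap Z$.
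On each of their sheets, the translations by $W$ and their conjugates by the flip generate the right action of $G_{F\cap Z}$.
The lift is thus an integral of Haar measures on these sheets, and so it is also left $G_{F\cap Z}$-invariant.
By Lemma~\ref{lem:glue}, the conditional measure projects to a multiple of $\lambda_F|_{\calU}$.
The same is trivially true if $W=0$, when $F$ is a single plane.

Integration gives \eqref{eq:kappa}, with $F(C)=F$ almost surely.
These properties determine $\kappa$, so it is $\Gamma$-invariant.
It is locally finite because, for $0\le\chi\in C_c(\calU)$, the function $F\mapsto\lambda_F(\chi)$ is continuous and $\kappa$-integrable.
\end{proof}

\subsection{Excluding proper subspaces}\label{sec:clusters}

Fix $r<n$ and let $\kappa_r$ be the part of $\kappa$ on subspaces of dimension $r$.
Give the manifold of $r$-dimensional subspaces that cross two walls a complete Riemannian metric, with balls $B(F,\delta)$.

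\begin{lemma}\label{lem:cluster}
For every $R>1$, the ratio $\kappa_r(B(F,e^{-t}/R))/\kappa_r(B(F,e^{-t}))$ tends to $1$ locally in $\kappa_r$-measure as $t\to\infty$.
\end{lemma}

\begin{proof}
Fix $F_0$.
Since it crosses two walls, there are finitely many frames $x_j$ with planes in $F_0$ whose vectors $\xi^*(x_j)$ span $V_{F_0}$.
The manifold of pairs $(F,x)$ with $C(x)\subseteq F$ projects submersively to the space of subspaces.
Choose product charts $x_j(F,p)$ about the points $(F_0,x_j)$, with $F$ in a compact neighborhood $\calN$ of $F_0$ and $p$ in a closed ball, so small that the vectors $\xi^*(x_j(F,p))$ always span $V_F$.
By Proposition~\ref{prop:decompose}, the image of $\kappa_r|_{\calN}\otimes dp$ under each chart is bounded by a multiple of $\beta$, and $F(x_j(F,p))=F$ almost everywhere.

Let $\epsilon>0$.
Lusin's theorem gives closed $\Gamma$-invariant sets $\calK\subset\calB^0$, compact modulo $\Gamma$, on which $x\mapsto F(x)$ is continuous.
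By stationarity and Fubini's theorem, we can take $\calK$ so large that for every $t$ there is a $p$ for which
$$\calN_t=\{F\in\calN\mid\phi_tx_j(F,p)\in\calK\text{ and }F(x_j(F,p))=F\text{ for all }j\}$$
satisfies $\kappa_r(\calN\ssm\calN_t)<\epsilon$.

We claim that points $F,F'\in\calN_t$ at distance at most $e^{-t}$ are at distance $o(e^{-t})$, uniformly.
Take a sequence of such pairs with $t\to\infty$, and put $x=x_j(F,p)$ and $x'=x_j(F',p)$.
By Lemma~\ref{lem:expand}, after passing to a subsequence there are $\gamma\in\Gamma$ with $\gamma\phi_tx\to z\in\calK$ and $\gamma\phi_tx'\to z\cdot v\in\calK$.
By continuity and \eqref{eq:Fconstant}, $\gamma F\to F(z)=F(z\cdot v)$.
The span of this subspace contains $\xi^*(z\cdot v)=\lim e^t\gamma\xi^*(x')$, so
$$e^{2t}Q_F(\xi^*(x'))=Q_{\gamma F}(e^t\gamma\xi^*(x'))\longrightarrow0.$$
As $j$ varies, the vectors $\xi^*(x')$ span $V_{F'}$, uniformly by compactness.
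The claim follows.

Thus, for large $t$ and for $F\in\calN_t$ with $B(F,e^{-t})\subseteq\calN$, the shell $B(F,e^{-t})\ssm B(F,e^{-t}/R)$ lies in $\calN\ssm\calN_t$.
Finally,
$$\int_{\calN}\frac{\kappa_r(B(F,e^{-t})\cap(\calN\ssm\calN_t))}{\kappa_r(B(F,e^{-t}))}\,d\kappa_r(F)
\le\int_{\calN\ssm\calN_t}\int_{B(F',e^{-t})}\frac{d\kappa_r(F)}{\kappa_r(B(F,e^{-t}))}\,d\kappa_r(F')\le c\epsilon,$$
where $c$ bounds the number of sets of diameter less than $e^{-t}$ needed to cover $B(F',e^{-t})$.
As $c$ is independent of $t$ and $\epsilon$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
By Corollary~\ref{cor:inside} and the hypothesis, $\eta$ is carried by $\calU$.
By \eqref{eq:kappa}, it suffices to show that $\kappa_r=0$ for $r<n$.

First, $\kappa_r$ has no atoms.
An atom $F$ would give $\eta\ge\kappa_r(\{F\})\sum_{\gamma\in\Gamma/\Gamma_F}\lambda_{\gamma F}|_{\calU}$.
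Since $F\not\subset D$, the planes contained in $D$ are $\lambda_F$-null by Corollary~\ref{cor:inside}.
Hence $\area_\eta$ gives the core mass at least $\kappa_r(\{F\})\sfV(F)$.
Lemma~\ref{lem:collar} then makes $F$ closed, although $\eta(\calC_F)>0$.

Now choose $F$ according to $\kappa_r$, then $C$ according to $\lambda_F|_{\calU}$, and independently $F'$ according to the normalized restriction of $\kappa_r$ to $B(F,e^{-t})$.
Almost surely $F'\ne F$, and so $C\not\subseteq F'$.
Let $\nu_t$ be the distribution of $(C,[Q_{F'}|_{V_C}])$ in $\calQ$.
It lies over the current $\int\lambda_F|_{\calU}\,d\kappa_r(F)$, which does not depend on $t$.

Each $\gamma\in\Gamma$ preserves $\kappa_r$ and is locally bi-Lipschitz.
For $F$ in a compact set and $t$ large, $\gamma B(F,e^{-t})$ therefore lies between the balls about $\gamma F$ of radii $e^{-t}/R$ and $Re^{-t}$, for a fixed $R$.
By Lemma~\ref{lem:cluster}, the total variation distance between the normalized restrictions of $\kappa_r$ to $\gamma B(F,e^{-t})$ and to $B(\gamma F,e^{-t})$ tends to zero locally in measure.
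Bounded convergence gives $\gamma_*\nu_t-\nu_t\to0$ on compact sets.
A weak-$*$ limit of $\nu_t$ is thus $\Gamma$-invariant and lies over the same current, so Lemma~\ref{lem:nofield} gives $\kappa_r=0$.
\end{proof}

\section{Superrigidity}\label{sec:super}

We use the notation of Theorem~\ref{thm:super} and let $\beta$ be the lift of $\lambda|_{\calU}$.
It is an integral of Haar measures on sheets, so it is invariant under translations.
Write $\psi(x)=\psi(C(x))$ for a frame $x$, and record the restriction of $\psi$ to its pencil by
$$S(x)\in L^0(\bbR^d,\calM),\qquad S(x)(v)=\psi(x\cdot v).$$
Then $S(\gamma x)=\rho(\gamma)S(x)$ almost everywhere.

\begin{lemma}\label{lem:shape}
On almost every sheet, $S$ essentially takes values in a single $H$-orbit.
\end{lemma}

\begin{proof}
Let $\Omega\subseteq L^0(\bbR^d,\calM)$ be open and $H$-invariant, and let $\Phi$ be the indicator function of $S^{-1}(\Omega)$.
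We verify \eqref{eq:orth}.
For $x\in\supp\chi$, choose $\gamma=\gamma(x,t)\in\Gamma$ measurably so that $z=\gamma\phi_t\iota x$ lies in a fixed compact set.
Since a switch does not change the plane, for fixed $v$ and large $t$ we have
$$\bigl(\rho(\gamma)S(\phi_tx)\bigr)(v)=\psi(z_v),\qquad z_v=\gamma\phi_t\iota(x\cdot e^{-t}v),$$
whereas $S(z)(v)=\psi(z\cdot v)$.
By \eqref{eq:commute}, the frames $z_v$ and $z\cdot v$ are at distance $O(e^{-t})$.
They lie in a fixed compact set, and by stationarity their distributions are bounded by a fixed multiple of $\beta$.
Lusin's theorem shows that the distance between $\psi(z_v)$ and $\psi(z\cdot v)$ tends to zero in measure.
Integrating over $v$, the same is true of the distance between $\rho(\gamma)S(\phi_tx)$ and $S(z)$.
Since $\Omega$ is open and the distributions of $z$ are bounded by one finite measure,
$$\beta\{x\in\supp\chi\mid S(z)\in\Omega,\ \rho(\gamma)S(\phi_tx)\notin\Omega\}\longrightarrow0.$$
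The inner product in \eqref{eq:orth} is minus the indicator function of this set.

By Proposition~\ref{prop:switch}(i), $\Phi$ is periodic along almost every flow line.
Its closed group of periods is invariant under $\Gamma$ and the flow, so by Moore's theorem it is essentially constant on almost every sheet.
On such a sheet $\Phi$ is invariant under some $\phi_s$ with $s\ne0$, and it is constant by Moore's theorem again.
Now apply \ref{A:tame}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
Fix a wall $Z$ and a typical sheet in $\calB_Z$.
Let $HS_0$ be the orbit given by Lemma~\ref{lem:shape}, and let $H_0$ be the stabilizer of $S_0$.
The group of maps $u\mapsto au+v$, with $a>0$, acts continuously on $L^0(\bbR^d,\calM)$ by precomposition and commutes with $H$.
It preserves $HS_0$, because $S(x\cdot v)$ and $S(\phi_tx)$ are the reparametrizations of $S(x)$ by a translation and a dilation.
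By \ref{A:tame}, it acts on this orbit through a continuous homomorphism $\tau$ to $N_H(H_0)/H_0$.
Thus $S_0(u+v)=\tau(v)S_0(u)$ for almost all $(u,v)$, and Fubini's theorem gives a point $\mu_0\in\calM$ fixed by $H_0$ with
\begin{equation}\label{eq:tau}
S_0(v)=\tau(v)\mu_0\qquad\text{for almost every }v.
\end{equation}

Suppose that $k$ is non-archimedean.
Then $N_H(H_0)/H_0$ is totally disconnected, so $\tau$ is trivial.
Hence $\psi$ is invariant under translations.
It is also invariant under the flip, so it is constant on almost every sheet, and $\psi|_{U_Z}$ is $G_Z$-invariant.
For each continuous $f\ge0$ on $\bbP(E)$, Lemma~\ref{lem:glue} shows that the measure $\psi(C)(f)\,d\lambda(C)$ is a multiple of $\lambda|_{\calU}$.
This proves (i).

Suppose that $k$ is archimedean.
By \ref{A:alg}, $H_0$ is real algebraic, and the orbit $H\mu_0$, in which $\psi$ takes its values on our sheet, lies in a real quasi-projective homogeneous variety.
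In a faithful representation of $N_H(H_0)/H_0$, each $d\tau(v)$ is conjugate by the image of a dilation to $2\,d\tau(v)$, so it is nilpotent.
The map \eqref{eq:tau} is therefore rational.
Identify the sheet with $G_Z$.
We have shown that $\psi$ is essentially rational on almost every coset $gN$, and the flip gives the same for $g\overline N$.

Let $M\cong\SO(n-2)$ be the compact factor of the centralizer of $A$; it is a rational variety.
Since $\psi$ is right $A$-invariant, the map $m\mapsto\psi(gm)$ depends only on $gA$.
By Moore's theorem and \ref{A:tame}, almost all these maps lie in one $H$-orbit.
The argument for \eqref{eq:tau} expresses them through a continuous homomorphism on $M$, which is algebraic because $M$ is compact.
Hence $\psi$ is essentially rational on almost every $gM$ as well.
By \ref{A:rat}, it is essentially rational on almost every coset of $P=NMA$ and of $\overline P=\overline NMA$.

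The map $g\mapsto(gP,g\overline P)$ is an $MA$-bundle over the pairs of distinct points of $\partial Z$, and it has a rational section with values in $\overline NN$.
This gives rational coordinates $(p,p',ma)$ on $G_Z$ in which $\psi$ is essentially rational once either $p$ or $p'$ is fixed.
By \ref{A:rat} again, $\psi$ is essentially rational on the whole sheet.

The identity $\psi(\gamma g)=\rho(\gamma)\psi(g)$, valid for $\gamma\in\Gamma\cap G_Z$, therefore extends to the Zariski closure of the graph of $\rho$ over this group.
In particular, it holds for the connected group $L_Z$ with Lie algebra $\frakd_Z$.
This group does not depend on the sheet, and it projects onto $G_Z$ by Borel density.
Thus the measure
$$\nu=\int_{\calU}\delta_C\otimes\psi(C)\,d\lambda(C)$$
on $\calU\times\bbP(E)$ is $L_Z$-invariant over $U_Z$.
By Lemma~\ref{lem:glue}, all of $\sum_Z\frakd_Z$ annihilates $\nu$.
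The flow of an element $(0,\theta)$ of this sum preserves $\nu$ and fixes the base, so it preserves almost every $\psi(C)$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

The group $\Gamma$ lies in the fundamental group of the double of the core, which is a cocompact lattice.
By local rigidity, such a lattice is conjugate into $\Or(n,1)(K)$ for a number field $K\subset\bbR$ \cite[Thm~7.67]{Rag}.
We therefore assume that $\Gamma<\Or(n,1)(K)$.

\subsection{The lifted measures}

Let $E$ be the $K$-vector space of traceless operators on $K^{n+1}$ that are self-adjoint for the Lorentz form.
It is absolutely irreducible under $\SO(n,1)$, and $\Or(n,1)\to\PGL(E)$ has finite kernel.
The group $\Gamma_{F_i}$ fixes a nonzero vector of $E\otimes_K\bbR$, namely the traceless part of the orthogonal projection to $V_{F_i}$.
Its fixed space is defined by linear equations over $K$, so it also fixes a nonzero $u_i\in E$.

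For a place $w$ of $K$, put $E_w=E\otimes_KK_w$ and let $\rho_w:\Gamma\to\PGL(E_w)$ be the natural homomorphism.
Replacing $\lambda_{\gamma F_i}$ in \eqref{eq:etai} by $\lambda_{\gamma F_i}\otimes\delta_{\rho_w(\gamma)[u_i]}$ lifts $\eta_i$ to a $\Gamma$-invariant measure on $\calC\times\bbP(E_w)$.
The fiber is compact, so a subsequential limit gives an invariant lift of $\eta_\infty$.
By Proposition~\ref{prop:limit} and Theorem~\ref{thm:measure}, $\eta_\infty$ is a positive multiple of $\lambda|_{\calU}$.
Disintegration yields a $\lambda$-measurable equivariant map $\psi_w:\calU\to\Prob(\bbP(E_w))$.

Let $H_w<\PGL(E_w)$ consist of the elements that fix $\psi_w(C)$ for almost every $C$.
We claim that $H_w$ is relatively compact.
It fixes the average of $\psi_w$ with respect to a probability measure equivalent to $\lambda|_{\calU}$.
The support of this average is $\rho_w(\Gamma)$-invariant.
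By Zariski density, each irreducible component of its Zariski closure is $\SO(n,1)$-invariant and so lies in no proper projective subspace.
The claim follows from \ref{A:furst}.

\subsection{The arithmetic lattice}

At a finite place, Theorem~\ref{thm:super}(i) gives $\rho_w(\Gamma)\subseteq H_w$.
Thus $\Gamma$ is bounded at every finite place.
Being finitely generated, it preserves a lattice $\mathcal L\subset K^{n+1}$ over the ring of integers.

Let $\mathbf L$ be the Zariski closure of $\Gamma$ in $\Res_{K/\mathbb Q}\Or(n,1)$ and let $\frakl=\Lie(\mathbf L(\bbR))$.
The complexification of $\frakl$ projects onto every factor $\frakso(n+1,\mathbb C)$, so $\frakl$ is semisimple.
Define $\frakl_Z\subseteq\frakl$ in the same way from $\Gamma_Z$.
The sum of the $\frakl_Z$ is $\Gamma$-invariant, hence an ideal, and the complementary ideal is fixed pointwise by a finite-index subgroup of $\Gamma_Z$.
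By Borel density, such a subgroup fixes no nonzero vector in $\frakso(n,1)\cong\frakso(V_Z)\oplus V_Z$.
This is a linear condition over $K$, so it holds at every place.
Therefore $\frakl=\sum_Z\frakl_Z$.

Let $\pi:\mathbf L(\bbR)\to\Or(n,1)$ be the projection given by $K\subset\bbR$, and let $L'$ be the identity component of its kernel.
At each infinite place $w$, the map $\mathbf L(\bbR)\to\Or(n,1)\times\PGL(E_w)$ sends $\frakl_Z$ into $\frakd_Z$.
By Theorem~\ref{thm:super}(ii), it sends $L'$ into $\{1\}\times H_w$.
Hence $L'$ is compact, and $\pi$ has compact kernel and open image.
By Borel and Harish-Chandra \cite{BHC}, the stabilizer of $\mathcal L$ in $\mathbf L(\mathbb Q)$ is a lattice in $\mathbf L(\bbR)$.
Its image under $\pi$, intersected with $\Isom(\bbH^n)$, is an arithmetic lattice $\Lambda$ containing $\Gamma$.

\subsection{Removing torsion}

We finish as in \cite{Miller}, following Kolpakov, Reid, and Slavich \cite{KRS}.
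An arithmetic hyperbolic lattice with a cocompact hyperplane stabilizer is of simplest type, that is, it comes from a quadratic form \cite[Rem~2.2]{FLMS}.
This applies to $\Lambda$, which contains $\Gamma_Z$.

For a geometrically finite subgroup $\Gamma$ of such a lattice, a finite-index subgroup of $\Gamma$ is a retract of a finite-index subgroup of $\Lambda$ \cite{BHW}.
Moreover, the closure $\overline\Gamma$ of $\Gamma$ in the profinite completion $\widehat\Lambda$ is isomorphic to $\widehat\Gamma$ \cite[Lem~6.3]{KRS}.
By \cite[\S6.2]{KRS}, $\Lambda$ is good in the sense of Serre, goodness passes to virtual retracts and to commensurable groups, and a residually finite good group of finite cohomological dimension has torsion-free profinite completion.
Hence $\overline\Gamma$ is torsion-free.

The nontrivial torsion elements of $\Lambda$ form finitely many conjugacy classes.
Their conjugates in $\widehat\Lambda$ thus form a compact set disjoint from $\overline\Gamma$.
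Since $\overline\Gamma$ is the intersection of the open subgroups containing it, one of these subgroups misses that set.
Its intersection with $\Lambda$ is a torsion-free arithmetic lattice $\Lambda'$ containing $\Gamma$, and $Y$ covers the arithmetic manifold $\Lambda'\backslash\bbH^n$.\qed

\end{document}
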